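\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Disk}{\mathbb{D}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\vec{u}}
\newcommand{\f}{\vec{v}}
\newcommand{\n}{\vec{n}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}

\title{The Moving Frame Formula for the Loewner Energy\\ via Averaging of Stereographic Projections}
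\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Michelat and Wang which identifies the Loewner energy of a Weil--Petersson quasicircle with a renormalised energy of moving frames on the sphere. Their formula turns out to be the mean value of the universal Liouville action over all stereographic projections. The proof needs neither regularised determinants nor approximation by smooth curves.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background on the Loewner Energy}

The Loewner energy $I^L$ of a Jordan curve in $\C\cup\{\infty\}$ was defined by Rohde and Wang \cite{RW} as the Dirichlet energy of its driving function. It is invariant under M\"obius transformations. It is therefore well defined for a Jordan curve $\Gamma$ on the unit sphere $S^2\subset\R^3$: one computes it after any stereographic projection. In the plane, it is given by the universal Liouville action of Takhtajan and Teo \cite{TT}.

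\begin{theorem}[Wang, {\cite[Theorem 1.4]{W}}]\label{planar}
Let $\gamma\subset\C$ be a Jordan curve. Let $f$ and $g$ map $\Disk$ and $\C\setminus\overline{\Disk}$ biholomorphically onto the bounded and the unbounded component of $\C\setminus\gamma$, with $g(\infty)=\infty$. Then
\begin{equation}\label{S1}
\pi I^L(\gamma)=\int_{\Disk}\big|\nabla\log|f'|\big|^2|dz|^2+\int_{\C\setminus\overline{\Disk}}\big|\nabla\log|g'|\big|^2|dz|^2+4\pi\log\frac{|f'(0)|}{|g'(\infty)|}.
\end{equation}
\end{theorem}

The curves of finite energy are the \emph{Weil--Petersson quasicircles}. They are rectifiable (see \cite{Bishop}), but they need not be $C^1$. M\"obius invariance, Theorem \ref{planar} and rectifiability are the only facts about the Loewner energy that we use.

\subsection{Moving Frames and Earlier Proofs}

Laurain and Petrides \cite{LP} recognised the first integral in \eqref{S1} as the renormalised energy of a harmonic moving frame. Michelat and Wang \cite{MW} then obtained the whole Loewner energy from two such frames on $S^2$, one on each side of the curve. For smooth curves, they combine the expression of $I^L$ by zeta-regularised determinants \cite{W} with the Polyakov--Alvarez formula \cite{OPS}. They reach general curves by rewriting their functional in the plane and approximating, with the help of continuity results from \cite{TT,W}.

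The difficulty in passing from the flat metric to the round one is a cross term. After integration by parts, it produces the geodesic curvature of the curve once from each side, and these two contributions have to cancel. This is clear for smooth curves, where it is used for instance in \cite[Theorem 3.8]{MP}. It requires boundary analysis when the curvature is only a distribution: see \cite[Section 3]{W} for $C^{1,\alpha}$ curves, and the cutting identities of Viklund and Wang \cite{VW} for curves of finite energy.

We avoid this cancellation altogether. Formula \eqref{S1} holds for every choice of the point $q\in S^2\setminus\Gamma$ that is sent to infinity. The corresponding cross term is linear in $\log|\cdot-q|$, whose mean value in $q$ is a constant function. Hence the cross term disappears when we average over $q$. We are not aware of an earlier use of this averaging for the Loewner energy.

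\subsection{Main Results}

Throughout, $S^2$ is oriented and carries the round metric $g_0$, with Gauss curvature $K_{g_0}=1$, Laplacian $\Delta$ and area measure $d\mathrm{vol}$. We let $\Gamma\subset S^2$ be a Weil--Petersson quasicircle and write $\Omega=S^2\setminus\Gamma=\Omega_1\sqcup\Omega_2$. For $q\in\Omega$, we denote by $G_q$ the Dirichlet Green's function of the component containing $q$, extended by zero to $S^2$. Our normalisation is $\Delta G_q=2\pi\delta_q$ in $\Omega$.

A \emph{moving frame} is an orthonormal pair $(\e,\f)$ of tangent vector fields, viewed as maps into $\R^3$. It is \emph{harmonic} if both fields are critical for the Dirichlet energy among unit tangent fields. We prove the following two theorems, which are Theorems A and B of \cite{MW}.

\begin{main}[Michelat--Wang]\label{A}
For $j=1,2$, choose any point $p_j\in\Omega_j$. There is a harmonic moving frame $(\e_j,\f_j)$ on $\Omega_j\setminus\{p_j\}$, with $\e_j$ equal to the unit tangent on $\partial\Omega_j$, whose Cartan form satisfies
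\begin{equation}\label{cartan}
\omega_j:=\s{\e_j}{d\f_j}=\ast\,d(G_{p_j}+\mu_j).
\end{equation}
Here $\mu_j\in C^\infty(\Omega_j)$ has finite Dirichlet energy and, with $k_{g_0}$ the geodesic curvature of $\partial\Omega_j$, solves
\begin{equation}\label{neumann}
-\Delta\mu_j=1\quad\text{in }\Omega_j,\qquad
\partial_\nu\mu_j=k_{g_0}-\partial_\nu G_{p_j}\quad\text{on }\partial\Omega_j.
\end{equation}
If $f_j:\Disk\to\Omega_j$ are conformal maps with $f_j(0)=p_j$, then the renormalised energy
\[
\mathscr{E}(\Gamma)=\sum_{j=1}^2\int_{\Omega_j}\big(|d\mu_j|^2+2G_{p_j}K_{g_0}\big)\dv+4\pi
\]
satisfies
\begin{equation}\label{formulaA}
I^L(\Gamma)=\frac1\pi\mathscr{E}(\Gamma)+4\log|\nabla f_1(0)|+4\log|\nabla f_2(0)|-12\log2.
\end{equation}
\end{main}

\begin{main}[Michelat--Wang]\label{B}
Any conformal maps $f_j$ from $\Disk$ onto $\Omega_j$, $j=1,2$, satisfy
\[
I^L(\Gamma)=\frac1\pi\sum_{j=1}^2\left(\int_{\Disk}\Big(\big|\nabla\log|\nabla f_j|\big|^2+|\nabla f_j|^2\log|z|\Big)|dz|^2+\mathrm{Area}(\Omega_j)+4\pi\log|\nabla f_j(0)|\right)-12\log2.
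\]
\end{main}

\begin{rem}
\begin{enumerate}
\item[(1)] As in \cite{MW}, the boundary condition in \eqref{neumann} is an identity between distributions on $S^1$, obtained by pulling back with $f_j$. It is written out in \eqref{weak}.
\item[(2)] The averaging relies on the M\"obius invariance of $I^L$, which we do not reprove. This invariance is already needed to state the two theorems, and the proof in \cite{MW} also uses it, together with Theorem \ref{planar}.
\end{enumerate}
\end{rem}

\section{The Spherical Energy via Averaging}\label{averaging}

Fix conformal maps $f_j$ from $\Disk$ onto $\Omega_j$ and set $p_j=f_j(0)$. Replacing $f_j(z)$ by $f_j(\bar z)$ changes no term in the formulas above, so we assume that they preserve orientation. Define $\lambda_j$ on $\Disk$ and $\mu$ on $\Omega$ by
\begin{equation}\label{defmu}
f_j^*g_0=e^{2\lambda_j}|dz|^2,\qquad \mu\circ f_j=\lambda_j=\log|\nabla f_j|-\tfrac12\log2.
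\end{equation}
We use the notation
\[
\Dir(a,b)=\int_\Omega\s{da}{db}\dv,\qquad \Dir(a)=\Dir(a,a).
\]
Integrals with no domain and no measure are taken over $S^2$ against $d\mathrm{vol}$. Since $\Gamma$ has zero area, they are also integrals over $\Omega$.

Let $L_q(x)=\log|x-q|$, where $|x-q|$ is the distance in $\R^3$. Then
\begin{equation}\label{L}
\Delta L_q=2\pi\delta_q-\frac12,\qquad
c:=\int L_q=\pi\int_{-1}^1\log(2-2t)\,dt=4\pi\log2-2\pi.
\end{equation}
For $q\in\Omega$, put
\[
H_q=L_q-G_q.
\]
This function is smooth in $\Omega$, including at $q$, and $\Delta H_q=-\frac12$ there. Moreover $\Dir(H_q)<\infty$, because $G_q$ is $\log|z|$ in a uniformising coordinate centred at $q$.

We need two classical computations. The first is the M\"obius invariance of the functional in the Lebedev--Milin inequality (compare \cite{OPS}). The second is Green's formula, which here plays the part of the area theorem.

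\begin{lemma}\label{mobius}
For $h$ harmonic on $\Disk$ with finite Dirichlet energy, let $Q(h)=\int_\Disk|\nabla h|^2|dz|^2+4\pi h(0)$. Then $Q(h\circ m+\log|m'|)=Q(h)$ for every automorphism $m$ of $\Disk$.
\end{lemma}

\begin{proof}
With $a=m(0)$, we have $h\circ m+\log|m'|=(h+\ell)\circ m$, where
\[
\ell(z)=2\log|1-\bar az|-\log(1-|a|^2)=\ell(0)-2\Re\sum_{n\ge1}\frac{\bar a^nz^n}{n}.
\]
Any harmonic function $k=\Re\sum c_nz^n$ of finite energy satisfies
\[
\int_\Disk\nabla k\cdot\nabla\ell\,|dz|^2=-2\pi\Re\sum_{n\ge1}c_na^n=-2\pi\big(k(a)-k(0)\big).
\]
Taking $k=2h+\ell$ and using $\ell(0)=-\ell(a)$, we get
\[
\int_\Disk|\nabla(h+\ell)|^2|dz|^2+4\pi(h+\ell)(a)=Q(h).
\]
The left-hand side is $Q((h+\ell)\circ m)$, by conformal invariance of the Dirichlet energy.
\end{proof}

\begin{lemma}\label{green}
Let $q\in\Omega$, and let $w\in C^\infty(\Omega)$ satisfy $\Dir(w)<\infty$ and $-\Delta w=\kappa$ for a constant $\kappa$. Then
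\[
\Dir(w,G_q)=\kappa\int G_q,\qquad \Dir(H_q,L_q)=\frac12\int H_q-2\pi H_q(q).
\]
\end{lemma}

\begin{proof}
Both left-hand sides converge absolutely, since $|dG_q|$ and $|dL_q|$ are integrable near $q$. Let $G^\varepsilon=\min(G_q+\varepsilon,0)$. This function has compact support in $\Omega$, and $H^\varepsilon=L_q-G^\varepsilon$ is Lipschitz on $S^2$ and smooth near $q$. Integration by parts and \eqref{L} therefore give
\[
\Dir(w,G^\varepsilon)=\kappa\int G^\varepsilon,\qquad
\Dir(H^\varepsilon,L_q)=\frac12\int H^\varepsilon-2\pi H^\varepsilon(q).
\]
The difference $G^\varepsilon-G_q$ is bounded by $\varepsilon$. It is constant on a fixed neighbourhood of $q$ for $\varepsilon<1$, and its Dirichlet energy is $\int_{e^{-\varepsilon}<|z|<1}|z|^{-2}|dz|^2=2\pi\varepsilon$. We may thus let $\varepsilon\to0$.
\end{proof}

We can now rewrite \eqref{S1} with the pole at an arbitrary point, while keeping $\mu$ fixed.

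\begin{prop}\label{pole}
We have $\Dir(\mu)<\infty$ and $-\Delta\mu=1$ in $\Omega$. For every $q\in\Omega$,
\begin{equation}\label{key}
\pi I^L(\Gamma)=\Dir(\mu)+4\pi\sum_{j=1}^2\mu(p_j)+2c-4\Dir(\mu,L_q)-8\pi\sum_{j=1}^2H_q(p_j).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} We show that $h=\mu-2H_q$ is harmonic in $\Omega$, has finite energy, and satisfies
\begin{equation}\label{step1}
\pi I^L(\Gamma)=Q(h\circ f_1)+Q(h\circ f_2)+8\pi H_q(q).
\end{equation}
Replacing $f_j$ by $f_j\circ m$ leaves $H_q$ unchanged and turns $h\circ f_j$ into $h\circ f_j\circ m+\log|m'|$. By Lemma \ref{mobius}, this does not affect the claim. So in this step we may assume that $q\in\Omega_2$ and $f_2(0)=q$. Then $G_q\circ f_1=0$ and $G_q\circ f_2=\log|z|$.

Let $P:S^2\setminus\{q\}\to\C$ be an orientation-preserving stereographic projection from $q$. At a point $x$, it multiplies lengths by $\frac12(1+|P(x)|^2)=2|x-q|^{-2}$. Hence the maps $f=P\circ f_1$ and $g(\zeta)=P(f_2(1/\zeta))$ satisfy, for $z\in\Disk$,
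\begin{alignat*}{2}
\log|f'(z)|&=\lambda_1(z)-2L_q(f_1(z))+\log2&&=h(f_1(z))+\log2,\\
\log|g'(1/z)|&=\lambda_2(z)-2L_q(f_2(z))+2\log|z|+\log2&&=h(f_2(z))+\log2.
\end{alignat*}
Thus $h$ is harmonic, and Theorem \ref{planar} for the curve $P(\Gamma)$ reads
\[
\pi I^L(\Gamma)=\Dir(h)+4\pi h(p_1)-4\pi h(q).
\]
In particular $\Dir(h)<\infty$. Finally,
\[
H_q(q)=\lim_{z\to0}\log\frac{|f_2(z)-f_2(0)|}{|z|}=\lambda_2(0)=\mu(q).
\]
So $h(q)=-H_q(q)$, that is, $-4\pi h(q)=4\pi h(q)+8\pi H_q(q)$. This proves \eqref{step1}.

\textbf{Step 2.} We return to the original maps $f_j$ and expand $\Dir(h)$. Since $\mu=h+2H_q$, we have $\Dir(\mu)<\infty$ and $-\Delta\mu=1$. Lemma \ref{green}, applied to $w=\mu$ and to $w=H_q$, gives
\begin{align*}
\Dir(\mu,H_q)&=\Dir(\mu,L_q)-\int G_q,\\
\Dir(H_q)&=\Dir(H_q,L_q)-\Dir(H_q,G_q)=\frac c2-\int G_q-2\pi H_q(q).
\end{align*}
The integrals of $G_q$ cancel in $\Dir(h)=\Dir(\mu)-4\Dir(\mu,H_q)+4\Dir(H_q)$, which leaves
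\[
\Dir(h)+8\pi H_q(q)=\Dir(\mu)-4\Dir(\mu,L_q)+2c.
\]
Substituting this in \eqref{step1}, with $h(p_j)=\mu(p_j)-2H_q(p_j)$, yields \eqref{key}.
\end{proof}

\begin{theorem}\label{mean}
We have
\begin{equation}\label{spherical}
\pi I^L(\Gamma)=\Dir(\mu)+2\sum_{j=1}^2\int G_{p_j}+4\pi\sum_{j=1}^2\mu(p_j)+4\pi-8\pi\log2.
\end{equation}
\end{theorem}

\begin{proof}
Average \eqref{key} over $q$ against the probability measure $d\mathrm{vol}/4\pi$. Only the last two terms depend on $q$.

For the first of them, note that $|dL_q(x)|\le|x-q|^{-1}$, whose integral in $q$ is finite and independent of $x$. As $|d\mu|$ is integrable, Fubini's theorem applies. The function $x\mapsto\int L_q(x)\dv(q)$ is the constant $c$, so
\[
\int_\Omega\Dir(\mu,L_q)\dv(q)=\Dir(\mu,c)=0.
\]
For the second, the symmetry of the Green's function gives $H_q(p_j)=L_{p_j}(q)-G_{p_j}(q)$. Therefore the mean value of $-8\pi H_q(p_j)$ is $-2c+2\int G_{p_j}$.

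The constants add up to $2c-4c=4\pi-8\pi\log2$, and \eqref{spherical} follows.
\end{proof}

\begin{rem}
For the equator, with $p_1,p_2$ the poles, one has $\lambda_j=\log2-\log(1+|z|^2)$. Then $\Dir(\mu)=2c$, $\int G_{p_j}=-2\pi\log2$ and $\mu(p_j)=\log2$, so the right-hand side of \eqref{spherical} is zero, as it should be.
\end{rem}

\section{Harmonic Moving Frames and the Boundary Condition}\label{frames}

We use the same polar frame as \cite{LP,MW}. Fix $j$ and write $z=e^{t+i\theta}$ with $t<0$. Put
\[
F(t,\theta)=f_j(e^{t+i\theta}),\qquad \sigma=t+\lambda_j=(G_{p_j}+\mu)\circ F.
\]
Then $F^*g_0=e^{2\sigma}(dt^2+d\theta^2)$, so we obtain a moving frame on $\Omega_j\setminus\{p_j\}$ by setting
\[
\e\circ F=e^{-\sigma}F_\theta,\qquad \f\circ F=e^{-\sigma}F_t.
\]

Let $\tau$ and $\nu$ be the unit tangent and the outer conormal of $\partial\Omega_j$. We regard them, through $f_j$, as functions defined almost everywhere on $S^1$. For a smooth curve, $k_{g_0}ds=\s{\tau}{\partial_\theta\nu}\,d\theta$. We shall see that $\tau,\nu\in H^{1/2}(S^1)$ in general, so the same expression defines the geodesic curvature as the distribution
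\[
k(\varphi)=\big(\partial_\theta\nu,\varphi\tau\big)_{H^{-1/2},H^{1/2}},\qquad\varphi\in C^\infty(S^1).
\]
Since $\partial_\nu G_{p_j}\,ds$ pulls back to $d\theta$, the weak form of \eqref{neumann} for $\mu_j=\mu|_{\Omega_j}$ is
\begin{equation}\label{weak}
\int_\Disk\big(\nabla\lambda_j\cdot\nabla\varphi-e^{2\lambda_j}\varphi\big)|dz|^2=k(\varphi)-\int_{S^1}\varphi\,d\theta\qquad\text{for all }\varphi\in C^\infty(\overline{\Disk}).
\end{equation}

\begin{theorem}\label{frame}
The frame $(\e,\f)$ is harmonic, and its Cartan form is $\omega=\ast\,d(G_{p_j}+\mu)$. Its trace on the boundary is $(\tau,\nu)$, which belongs to $H^{1/2}(S^1)$, and \eqref{weak} holds.
\end{theorem}

\begin{proof}
\textbf{Step 1.} The Cartan form.

Differentiating $\s{F_t}{F_\theta}=0$ and $|F_t|^2=|F_\theta|^2=e^{2\sigma}$, we find
\begin{equation}\label{omega}
F^*\omega=e^{-2\sigma}\big(\s{F_\theta}{F_{tt}}\,dt+\s{F_\theta}{F_{t\theta}}\,d\theta\big)=-\sigma_\theta\,dt+\sigma_t\,d\theta=\ast\,d\sigma.
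\end{equation}

\textbf{Step 2.} Harmonicity.

The infinitesimal variations of $\e$ among unit tangent fields are the multiples of $\f$, and conversely. So we must check that $\s{\Delta\e}{\f}=\s{\Delta\f}{\e}=0$. With $\n(x)=x$ the unit normal of $S^2$, we have
\[
d\e=-\omega\,\f-\s{\e}{d\n}\,\n,\qquad d\f=\omega\,\e-\s{\f}{d\n}\,\n.
\]
As $d\n$ is the identity on each tangent plane, it follows that
\begin{equation}\label{norms}
\s{d\e}{d\f}=\s{\e}{\f}=0,\qquad |d\e|^2=|d\f|^2=|\omega|^2+1.
\end{equation}
Hence $\s{\Delta\f}{\e}=\operatorname{div}\omega=-\s{\Delta\e}{\f}$. This vanishes, because $\ast\,\omega$ is exact by \eqref{omega}.

\textbf{Step 3.} The boundary condition.

By \eqref{omega}, \eqref{norms} and $\Dir(\mu)<\infty$, the maps $U=\e\circ f_j$ and $V=\f\circ f_j$ belong to $W^{1,2}(\{\frac12<|z|<1\})$. Dilations act continuously on $W^{1,2}$, so by the trace theorem $U(r\,\cdot)$ and $V(r\,\cdot)$ converge in $H^{1/2}(S^1)$ as $r\to1$.

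To identify the limits, recall the theorem of F.~and M.~Riesz \cite[Theorems 2.2, 3.11, 3.12]{Duren}. A conformal map $f$ from $\Disk$ onto the interior of a rectifiable Jordan curve is absolutely continuous on $S^1$, and
\[
\partial_\theta f(e^{i\theta})=\lim_{r\to1}\partial_\theta f(re^{i\theta})\neq0\qquad\text{for almost every }\theta.
\]
Applied after a stereographic projection from a point of the other component, this shows that $U(r\,\cdot)\to\tau$ almost everywhere. Since $V$ is $U$ rotated by a right angle, $V(r\,\cdot)\to\nu$ as well.

On the circle $|z|=r$, formula \eqref{omega} gives $r\partial_r\lambda_j=\s{U}{\partial_\theta V}-1$. The equation $-\Delta\mu=1$ says that the Euclidean Laplacian of $\lambda_j$ is $-e^{2\lambda_j}$. Green's formula on the disc $|z|<r$ thus reads
\[
\int_{|z|<r}\big(\nabla\lambda_j\cdot\nabla\varphi-e^{2\lambda_j}\varphi\big)|dz|^2=\int_0^{2\pi}\big(\s{\varphi U}{\partial_\theta V}-\varphi\big)(re^{i\theta})\,d\theta.
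\]
As $r\to1$, we have $(\varphi U)(r\,\cdot)\to\varphi\tau$ in $H^{1/2}$ and $\partial_\theta V(r\,\cdot)\to\partial_\theta\nu$ in $H^{-1/2}$. In the limit we obtain \eqref{weak}.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $f_j$ with $f_j(0)=p_j$ and set $\mu_j=\mu|_{\Omega_j}$. Proposition \ref{pole} and Theorem \ref{frame} provide the frames, together with \eqref{cartan} and \eqref{neumann}. By \eqref{defmu}, we have $\mu(p_j)=\log|\nabla f_j(0)|-\frac12\log2$. Inserting this in \eqref{spherical} and dividing by $\pi$ gives \eqref{formulaA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In \eqref{formulaA}, write $4\pi=\mathrm{Area}(\Omega_1)+\mathrm{Area}(\Omega_2)$ and change variables by $f_j$:
\[
\int_{\Omega_j}|d\mu_j|^2\dv=\int_\Disk\big|\nabla\log|\nabla f_j|\big|^2|dz|^2,\qquad
2\int_{\Omega_j}G_{p_j}\dv=\int_\Disk|\nabla f_j|^2\log|z|\,|dz|^2.\qedhere
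\]
\end{proof}

\begin{rem}
Two finite-energy solutions of \eqref{neumann} differ by a constant, since $C^\infty(\overline\Disk)$ is dense in $W^{1,2}(\Disk)$. So $\mathscr{E}(\Gamma)$ does not depend on which solution is used. By \eqref{norms} and Lemma \ref{green}, it can also be written as
\[
\mathscr{E}(\Gamma)=\frac12\sum_{j=1}^2\int_{\Omega_j}\big(|d\e_j|^2+|d\f_j|^2-2|dG_{p_j}|^2\big)\dv,
\]
which is the form in which it appears as a renormalised energy in \cite[Section 4]{MW}.
\end{rem}

\section{Appendix: Other Conformal Metrics}

Averaging \eqref{key} against another weight gives the formula in any smooth conformal metric. This is not needed above. It is the spherical counterpart of the cutting identities of \cite{VW}, and for smooth curves it reflects the metric independence proved in \cite[Theorem 7.3]{W}.

\begin{cor}
Let $\alpha\in C^\infty(S^2)$. Formula \eqref{spherical} remains true for the metric $e^{2\alpha}g_0$, whose curvature measure is $(1-\Delta\alpha)\dv$, in the form
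\[
\pi I^L(\Gamma)=\Dir(\mu+\alpha)+\sum_{j=1}^2\Big(2\int G_{p_j}(1-\Delta\alpha)+4\pi(\mu+\alpha)(p_j)\Big)-\int\big(|d\alpha|^2+2\alpha\big)+4\pi-8\pi\log2.
\]
\end{cor}

\begin{proof}
Multiply \eqref{key} by $\Delta\alpha(q)$ and integrate in $q$. The terms independent of $q$ disappear. By \eqref{L}, we have $\int L_q(x)\Delta\alpha(q)\dv(q)=2\pi\alpha(x)-\frac12\int\alpha$. Arguing as for Theorem \ref{mean}, we get
\[
\Dir(\mu,\alpha)=\int\alpha+\sum_{j=1}^2\Big(\int G_{p_j}\Delta\alpha-2\pi\alpha(p_j)\Big).
\]
It remains to expand $\Dir(\mu+\alpha)$ and compare with \eqref{spherical}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Bishop} C.~J. Bishop. Weil--Petersson curves, $\beta$-numbers, and minimal surfaces. \emph{Ann. of Math.} 202, 2025.

\bibitem{Duren} P.~L. Duren. \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{LP} P.~Laurain and R.~Petrides. Asymptotics for minimizers of the Ginzburg--Landau energy with optimal regularity of the boundary data and applications. \emph{Ann. Fac. Sci. Toulouse Math.} 33(5):1251--1295, 2024.

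\bibitem{MP} S.~Maibach and E.~Peltola. From the conformal anomaly to the Virasoro algebra. arXiv:2403.09628.

\bibitem{MW} A.~Michelat and Y.~Wang. The Loewner energy via the renormalised energy of moving frames. \emph{Arch. Ration. Mech. Anal.} 248, 2024. arXiv:2111.14748.

\bibitem{OPS} B.~Osgood, R.~Phillips and P.~Sarnak. Extremals of determinants of Laplacians. \emph{J. Funct. Anal.} 80:148--211, 1988.

\bibitem{RW} S.~Rohde and Y.~Wang. The Loewner energy of loops and regularity of driving functions. \emph{Int. Math. Res. Not.} 2021(10):7715--7763.

\bibitem{TT} L.~A. Takhtajan and L.-P. Teo. Weil--Petersson metric on the universal Teichm\"uller space. \emph{Mem. Amer. Math. Soc.} 183(861), 2006.

\bibitem{VW} F.~Viklund and Y.~Wang. Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines. \emph{Geom. Funct. Anal.} 30:289--321, 2020. arXiv:1903.08525.

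\bibitem{W} Y.~Wang. Equivalent descriptions of the Loewner energy. \emph{Invent. Math.} 218:573--621, 2019. arXiv:1802.01999.

\end{thebibliography}

\end{document}
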